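\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand\Hy{\mathbb{H}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\sys{{\rm sys}}
\newcommand\sysg{{\rm sysg}}
\newcommand\vol{{\rm vol}}
\newcommand\Nfr{\mathcal{N}_{fr}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Free subgroups beyond the square root of the volume]{Free subgroups of $3$-manifold groups beyond the square root of the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed hyperbolic $3$-orbifold has a co-final tower of finite covers $M_i$ such that all subgroups of $\pi_1(M_i)$ with at most $\vol(M_i)^{2/3-o(1)}$ generators are free. The exponent is independent of the base. It exceeds $1/2$, which is the limit of the known method based on the systole and is an upper bound for certain congruence covers. In dimension $n$ we show that every closed cubulated hyperbolic manifold has a co-final tower in which all surface subgroups have genus at least $\vol^{1/(n-1)-o(1)}$.
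\end{abstract}

\maketitle

\section{Introduction}

A group $\Gamma$ is \emph{$k$-free} if its subgroups with at most $k$ generators are all free. The largest such $k$ is the \emph{free rank} $\Nfr(\Gamma)$. If $M$ is a closed hyperbolic $3$-manifold, then $\Nfr(\pi_1(M))$ is smaller than the rank of $\pi_1(M)$, which is at most a constant multiple of $\vol(M)$ (see \cite{Gel}). In the opposite direction, Theorem~1 of Belolipetsky and D\'oria \cite{BD} provides, over any closed hyperbolic $3$-orbifold, a co-final tower of regular covers with free rank at least $\vol^C$. Their exponent $C>0$ depends on the base, and Question~1 of \cite{BD} asks for an absolute lower bound on it.

In this note we obtain the absolute exponent $2/3$ for towers which are not required to be regular. We call a tower \emph{co-final} if its fundamental groups are nested and have trivial intersection. Following \cite{Bel}, the \emph{systolic genus} $\sysg(M)$ is the least genus $g\ge1$ of a closed orientable surface whose group embeds in $\pi_1(M)$.

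\begin{theorem}\label{thm1}
Every closed hyperbolic $3$-orbifold has a co-final tower of finite covers by closed orientable manifolds $M_i$ such that
$$\Nfr(\pi_1(M_i)) = \vol(M_i)^{2/3+o(1)}\quad\text{as } i\to\infty.$$
The same asymptotic formula holds for $\sysg(M_i)$, for $\dim \mathrm{H}_1(M_i,\F_2)$, for the rank of $\pi_1(M_i)$ and for the Heegaard genus of $M_i$.
\end{theorem}

The lower bounds in \cite{Bel, BD} were motivated by Gromov's conjecture that the free rank is exponential in the systole \cite[Section~2.4]{Gr}. They rest on the inequality
$$\log\sysg(M)\ge(\tfrac12-\epsilon)\,\sys_1(M),$$
valid when the systole is large \cite[Theorem~2.1]{Bel}. For congruence covers of arithmetic manifolds it gives the exponent $1/3$. Since $\sys_1(M)\le\log\vol(M)+O(1)$, it can never give more than $1/2$. Moreover, a compact arithmetic $3$-manifold with an immersed totally geodesic surface has a sequence of congruence covers whose systolic genus, and hence free rank, is $O(\vol^{1/2})$ \cite[Section~3]{Bel}. Theorem~\ref{thm1} applies to these manifolds too.

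Our covers are built in two steps. The first is a random elementary abelian cover whose degree is roughly $e^{2r}$, the volume of a ball of radius $r$ in $\Hy^3$. Such a ball is far from being embedded in the cover. We show nevertheless that every $\pi_1$-injective minimal surface passes through roughly $e^r$ distinct fundamental domains of the cover within distance $r$ of each of its points. This is the number of domains that a geodesic disc of radius $r$ meets in $\Hy^3$ itself. The second step is a cyclic cover of degree about $e^r$, dual to a fibration. A surface subgroup either has finite index in the fiber group, whose genus is roughly $e^{2r}$, or runs around the whole circle. In the latter case the first estimate applies at roughly $e^r$ separate places. So the systolic genus is about $e^{2r}$, while the volume is about $e^{3r}$.

The first step works in any dimension.

\begin{theorem}\label{thm2}
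Let $M$ be a closed hyperbolic $n$-manifold, $n\ge3$, such that $\pi_1(M)$ acts properly and cocompactly on a CAT(0) cube complex. Then $M$ has a co-final tower of finite covers $M_i$ with
$$\sysg(M_i)\ge\vol(M_i)^{\frac1{n-1}-o(1)}.$$
\end{theorem}

This includes all compact arithmetic manifolds of the simplest type \cite{BHW}. For their congruence covers Murillo \cite{Mur} obtained the exponent $\frac4{n(n+1)}$, and Belolipetsky \cite[Section~5]{Bel} found sequences of congruence covers for which the exponent is at most $\frac6{n(n+1)}$. The latter number is less than $\frac1{n-1}$ for all $n\ge4$.

As in \cite{Bel, BD}, we bound the genus of a surface through its minimal area, and we pass from surfaces to free subgroups by a theorem of Shalen and Wagreich \cite{SW}, which extends one of Baumslag and Shalen \cite{BSh}. We rely on the theorems of Agol \cite{Agol} and Haglund--Wise \cite{HW}. The counting in the first step is in the spirit of the Moore bound for graphs, and it uses a standard property of random linear maps (cf.\ \cite{ADMPT}). The fact that long cyclic covers force surfaces other than the fiber to be complicated is familiar from \cite{BaS, Sou}.

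Section~\ref{sec2} contains the preliminaries and Section~\ref{sec3} the construction of the abelian cover. Theorem~\ref{thm1} is proved in Section~\ref{sec4} and Theorem~\ref{thm2} in Section~\ref{sec5}.

We point out two things that we do not prove. Our covers need not be regular, so the question of \cite{BD} is answered only with that requirement dropped. Also, although $2/3$ is the exact exponent for our towers, we do not know whether other towers do better.

\begin{question}
Does every closed hyperbolic $3$-manifold have a co-final tower of covers with $\Nfr(\pi_1(M_i))\ge\vol(M_i)^{1-o(1)}$?
\end{question}

\section{Preliminaries}\label{sec2}

In this section and the next, $n\ge3$ and $\Gamma_0<\Isom(\Hy^n)$ is a torsion-free cocompact lattice with the following property:
\begin{itemize}
\item[(C)] $\Gamma_0$ is a subgroup of a finitely generated right-angled Coxeter group $W$ and acts cocompactly on a convex subcomplex $Y$ of the Davis complex of $W$.
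\end{itemize}
Property (C) passes to finite index subgroups. By \cite[Theorem~1.1]{Agol} and \cite{HW}, a cocompact lattice which acts properly and cocompactly on a CAT(0) cube complex has a finite index torsion-free subgroup satisfying (C). For $n=3$ every cocompact lattice has such an action \cite{KM, BW}.

The letter $C$ denotes positive constants which may change from line to line. These constants, and those implied by $O(\cdot)$, depend only on $\Gamma_0$ and on choices made once for $\Gamma_0$. Balls $B(x,R)$ are closed.

Fix a bounded set $D\subset\Hy^n$ which meets every $\Gamma_0$-orbit exactly once. Its translates $\gamma D$ are called \emph{cells}. A ball of radius $R$ meets at most $Ce^{(n-1)R}$ cells. After conjugating in $W$, we may assume that $Y$ contains the vertex $o$ given by the identity of $W$. Put $v(x)=\gamma o$ for $x\in\gamma D$. Then $v\colon\Hy^n\to Y$ is an equivariant quasi-isometry, where $Y$ carries the combinatorial metric.

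We call the hyperplanes of $Y$ \emph{walls}. Let $S(x,y)$ be the set of walls separating $v(x)$ from $v(y)$. It depends only on the cells of $x$ and $y$. Choose $\kappa$ such that $v(\Hy^n)$ is $\kappa$-dense in $Y$ and such that $d(x,y)\le1$ implies $d_Y(v(x),v(y))\le\kappa$. The \emph{carrier} of a wall $w$ is
$$Q_w=\{x\in\Hy^n \mid d_Y(v(x),w)\le\kappa\}.$$
We have the following properties.
\begin{itemize}
\item[(W1)] $S(x,z)$ is the symmetric difference of $S(x,y)$ and $S(y,z)$, and $d(x,y)/C-C\le|S(x,y)|\le Cd(x,y)+C$.
\item[(W2)] If $w\in S(x,y)$, then $Q_w$ meets the segment $[x,y]$.
\item[(W3)] The number of walls whose carriers meet a ball of radius $R$ is bounded in terms of $R$.
\item[(W4)] There is $K$ such that every carrier is $K$-quasiconvex.
\end{itemize}
Indeed, (W1) holds because the distance between two vertices of $Y$ is the number of walls separating them. For (W2), subdivide $[x,y]$ into steps of length at most $1$. Property (W3) follows from cocompactness. Property (W4) follows from the convexity of hyperplanes and the Morse lemma.

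If $d(x,Q_w)\ge a$, then by (W4) a segment with endpoints in $Q_w$ stays at distance at least $a-K$ from $x$. Hence, for $b\ge0$,
\begin{gather}
Q_w\text{ subtends an angle at most }Ce^{-a}\text{ at }x,\label{eq:angle}\\
\diam\big(Q_w\cap B(x,a+b)\big)\le 2b+C.\label{eq:diam}
\end{gather}

The first lemma finds a wall which crosses a segment at a prescribed place and stays away from both ends.

\begin{lemma}\label{lem:marker}
There is a constant $L$ with the following property. If $d(x,y)=\ell$ and $L\le s\le\ell$, then some $w\in S(x,y)$ satisfies
$$d(x,Q_w)\ge\ell-s\quad\text{and}\quad d(y,Q_w)\ge s-L.$$
\end{lemma}

\begin{proof}
Let $a,b\in[x,y]$ be the points at distances $\ell-s$ and $\ell-s+L$ from $x$. By (W1) and (W3), if $L$ is large enough, there is $w\in S(a,b)$ whose carrier misses both $B(a,K+1)$ and $B(b,K+1)$. By (W2), $Q_w$ contains a point $z\in[a,b]$.

Let $q\in Q_w$, and let $q'$ be its orthogonal projection to the line through $x$ and $y$. The triangle $zq'q$ has a right angle at $q'$, so every point of $[z,q']$ is within distance $1$ of $[z,q]$, and therefore within $K+1$ of $Q_w$. Thus $[z,q']$ contains neither $a$ nor $b$. It follows that $Q_w$ projects into the open segment $(a,b)$. The projection is $1$-Lipschitz, which gives the two inequalities. Finally, $Q_w$ misses $[x,a]$ and $[b,y]$, so $w\in S(x,y)$ by (W2) and (W1).
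\end{proof}

\begin{lemma}\label{lem:sep}
For every integer $\ell\ge1$ there is a subgroup $\Gamma(\ell)\le\Gamma_0$ of index $e^{O(\ell)}$ such that, for each $x\in\Hy^n$, the walls whose carriers meet $B(x,2\ell)$ lie in pairwise distinct $\Gamma(\ell)$-orbits.
\end{lemma}

\begin{proof}
The Tits representation embeds $W$ in $\GL_m(\Z)$ for some $m$. Since $Y$ is convex, distinct walls $w$ correspond to distinct reflections $\rho_w\in W$, and $\rho_{\gamma w}=\gamma\rho_w\gamma^{-1}$. If $x\in D$ and $Q_w$ meets $B(x,2\ell)$, then $\rho_w$ has word length $O(\ell)$, so its matrix entries are bounded by $e^{O(\ell)}$. We can therefore choose an integer $N=e^{O(\ell)}$ modulo which all these reflections are distinct.

Let $\Gamma(\ell)$ be the kernel of reduction modulo $N$ in $\Gamma_0$. Its index is at most $N^{m^2}$. Walls in the same $\Gamma(\ell)$-orbit have congruent reflections, which proves the assertion for $x\in D$. The general case follows because $\Gamma(\ell)$ is normal in $\Gamma_0$.
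\end{proof}

By a \emph{plane} we mean the image $\Pi$ of a proper harmonic map $h\colon\Delta\to\Hy^n$, where $\Delta$ is the open unit disc. The only consequence of harmonicity that we need is that $f\circ h$ obeys the maximum principle for each convex function $f$ on $\Hy^n$.

\begin{lemma}\label{lem:area}
Let $\Gamma'\le\Gamma_0$ have finite index, and let $H<\Gamma'$ be isomorphic to the group of a closed orientable surface $\Sigma$ of genus $g\ge1$. There is an $H$-invariant plane $\Pi$ with the following property. If $\Pi$ meets $m$ cells which are pairwise inequivalent under $\Gamma'$, then $g\ge m/C$.
\end{lemma}

\begin{proof}
We have $g\ge2$, since $\Gamma_0$ contains no $\Z^2$. By Schoen--Yau \cite{SY} and Sacks--Uhlenbeck \cite{SU}, the subgroup $H$ is represented by a branched minimal immersion $\Sigma\to M'=\Hy^n/\Gamma'$. By the Gauss equation and the Gauss--Bonnet formula its area is at most $4\pi(g-1)$. Its lift $h\colon\Delta\to\Hy^n$ is harmonic and $H$-equivariant. It is proper because $H$ acts cocompactly on $\Delta$ and properly on $\Hy^n$. Let $\Pi=h(\Delta)$.

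Fix $\rho>0$ smaller than the injectivity radius of $\Hy^n/\Gamma_0$. Pick a point of $\Pi$ in each of the $m$ cells, and consider the balls of radius $\rho$ about the images of these points in $M'$. The balls are embedded, and by the monotonicity formula the part of $\Sigma$ mapped into each of them has area at least $\pi\rho^2$. Since the cells are inequivalent, a point of $M'$ lies in at most $C$ of the balls. Hence $m\pi\rho^2\le4\pi C(g-1)$.
\end{proof}

\section{An abelian cover in which planes spread}\label{sec3}

\begin{prop}\label{prop}
Let $\ell$ be a sufficiently large integer and $r=\ell^2$. Let $\Lambda\le\Gamma_0$ be any subgroup of index at most $e^\ell$, and put $\Gamma_1=\Lambda\cap\Gamma(\ell)$. There are an integer $k$ with
$$e^{(n-1)r}\le2^k\le e^{(n-1)r+O(\ell)}$$
and a homomorphism $\theta\colon\Gamma_1\to\F_2^k$ with the following property. For every plane $\Pi$ and every $x_0\in\Pi$, the set $\Pi\cap B(x_0,r)$ meets at least
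$$e^{\,r-O(\ell\log\ell)}$$
cells which are pairwise inequivalent under $\ker\theta$.
\end{prop}

\begin{proof}
Note that $[\Gamma_0:\Gamma_1]=e^{O(\ell)}$. We call the $\Gamma_1$-orbit $[w]$ of a wall its \emph{colour}. There are finitely many colours, and by Lemma~\ref{lem:sep},
\begin{equation}\label{eq:unique}
\text{walls whose carriers meet one ball of radius $2\ell$ have distinct colours.}
\end{equation}
Let $E$ be the $\F_2$-vector space which has the colours as a basis, and put
$$c(x,y)=\sum_{w\in S(x,y)}[w]\in E.$$
Then $c(x,z)=c(x,y)+c(y,z)$, and $c(\gamma x,\gamma y)=c(x,y)$ for $\gamma\in\Gamma_1$. Consequently $\gamma\mapsto c(x,\gamma x)$ is a homomorphism $\Gamma_1\to E$ which does not depend on $x$. We will obtain $\theta$ by composing it with a linear map.

Suppose that $d(x,y)=\ell$. A \emph{marker} of $(x,y)$ is a wall $w\in S(x,y)$ with
$$d(x,Q_w)\ge\ell-3\log\ell\quad\text{and}\quad d(y,Q_w)>2\log\ell.$$
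Markers exist by Lemma~\ref{lem:marker} with $s=3\log\ell$, once $\log\ell>L$.

A \emph{chain} is a sequence of points $x_0,x_1,\dots,x_\ell$ with $d(x_{i-1},x_i)=\ell$ for all $i$. Its \emph{itinerary} is the sequence of cells containing these points, and its \emph{vector} is $c(x_0,x_\ell)$. A chain is \emph{legible} if each pair $(x_{i-1},x_i)$ has a marker whose colour occurs in $c(x_0,x_\ell)$ with nonzero coefficient. We first show that a legible chain can almost be read off from its vector.

\medskip

\noindent\textbf{Claim 1:} The legible chains with a given initial point and a given vector have at most $\ell^{O(\ell)}$ itineraries.

\medskip

By (W1), at most $C\ell^2$ colours occur in the vector. Suppose we know the cell of $x_{i-1}$, and fix a point $x'$ in it. Choose the colour of the marker $w$ of $(x_{i-1},x_i)$ in one of at most $C\ell^2$ ways. By (W2), $Q_w$ contains a point $z\in[x_{i-1},x_i]$. In particular it meets $B(x',2\ell)$, so by \eqref{eq:unique} the colour determines $w$.

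Now $d(x',Q_w)\ge\ell-3\log\ell-C$ and $z\in Q_w\cap B(x',\ell+C)$. By \eqref{eq:diam}, the last set has diameter $O(\log\ell)$. Also $d(z,x_i)\le3\log\ell$. Hence $x_i$ lies in a set of diameter $O(\log\ell)$ determined by $x'$ and $w$, and such a set meets $\ell^{O(1)}$ cells. So there are $\ell^{O(1)}$ possibilities at each of the $\ell$ steps, which proves the claim.

\medskip

\noindent\textbf{Claim 2:} For every plane $\Pi$ and every $x_0\in\Pi$, there are at least $e^{r-O(\ell\log\ell)}$ legible chains which start at $x_0$, lie in $\Pi$, and have pairwise distinct itineraries.

\medskip

We first show that $\Pi$ offers many ways to take one step. Let $\Pi=h(\Delta)$ and $x=h(p)$. Let $U$ be the component of $\{q\in\Delta\mid d(x,h(q))<\ell\}$ which contains $p$. It is relatively compact because $h$ is proper. By the maximum principle for $d(x,h(\cdot))$, it contains the disc bounded by any Jordan curve in it. So $U$ is simply connected and its boundary $\partial U$ is connected.

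Thus $h(\partial U)$ is a compact connected subset of the sphere of radius $\ell$ about $x$. It is not contained in an open hemisphere. Otherwise it would lie in a closed half-space which misses $x$, and the maximum principle for the distance to this half-space would be violated at $p$.

Fix $y^0\in h(\partial U)$. By the above, every angle in $[0,\pi/2]$ is the angle at $x$ between $y^0$ and some point of $h(\partial U)$. Put
$$\sigma=C_0\ell^3e^{-\ell},$$
where $C_0$ is twice the constant in \eqref{eq:angle}. For each integer $j$ with $0\le j\sigma\le\pi/2$, choose $y^j\in h(\partial U)$ making the angle $j\sigma$ with $y^0$, and choose a marker of $(x,y^j)$. We call the points $y^j\in\Pi$ the \emph{candidates} at $x$. There are at least $1/\sigma$ of them, and they have three properties.
\begin{itemize}
\item[(i)] They lie in distinct cells. Indeed, any two make an angle at least $\sigma$, so their distance is at least $6\log\ell-C>\diam D$.
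\item[(ii)] Their markers have distinct colours. The carrier of the marker of $(x,y^j)$ meets $[x,y^j]$ and, by \eqref{eq:angle}, subtends an angle at most $\sigma/2$. So the markers are distinct walls, and \eqref{eq:unique} applies.
\item[(iii)] A set of directions at $x$ of angular diameter $\beta$ contains at most $\beta/\sigma+1$ candidates.
\end{itemize}

We now build chains step by step. Suppose that $x_0,\dots,x_i\in\Pi$ have been chosen, $0\le i<\ell$, together with markers $w_j$ of $(x_{j-1},x_j)$ for $1\le j\le i$. Call a wall \emph{old} if it has the colour of one of $w_1,\dots,w_i$. We maintain the condition
\begin{equation}\label{eq:far}
d(x_i,Q_w)>2\log\ell\quad\text{for every old wall }w,
\end{equation}
which is vacuous for $i=0$. Discard a candidate $y$ at $x_i$ in either of the following cases:
\begin{itemize}
\item[(a)] its marker has the colour of a wall in $S(x_{j-1},x_j)$ for some $j\le i$;
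\item[(b)] the carrier of an old wall meets $[x_i,y]$ or $B(y,2\log\ell)$.
\end{itemize}

By (W1) and (ii), case (a) removes at most $C\ell^2$ candidates. In case (b) the carrier meets $B(x_i,2\ell)$, so by \eqref{eq:unique} at most $\ell$ old walls are involved. By \eqref{eq:far} and \eqref{eq:angle}, each of their carriers subtends an angle at most $C/\ell^2$ at $x_i$. The ball $B(y,2\log\ell)$ subtends an angle at most $C\ell^2e^{-\ell}\le C/\ell^2$. So the candidates removed by one old wall have directions in a set of angular diameter at most $C/\ell^2$. By (iii), the total number of discarded candidates is at most
$$C\ell^2+\ell\Big(\frac{C}{\ell^2\sigma}+1\Big)\le\frac1{2\sigma}$$
for large $\ell$.

Let $x_{i+1}$ be any of the remaining candidates, and let $w_{i+1}$ be its marker. We check \eqref{eq:far} for $i+1$. For the walls that were already old it holds by (b). For $w_{i+1}$ it holds by the definition of a marker. For the other walls of the colour $[w_{i+1}]$ it holds because, by \eqref{eq:unique}, their carriers miss $B(x_i,2\ell)$.

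This procedure yields at least $(2\sigma)^{-\ell}=e^{r-O(\ell\log\ell)}$ chains, and by (i) their itineraries are distinct. In any of them, the colour $[w_i]$ occurs exactly once in $S(x_{i-1},x_i)$, by (W2) and \eqref{eq:unique}. It does not occur at earlier steps by (a), and it does not occur at later steps by (b) and (W2). Hence it has coefficient $1$ in $c(x_0,x_\ell)=\sum_j c(x_{j-1},x_j)$. So the chain is legible, and Claim~2 is proved.

\medskip

Let $\cC=\{c(x,y)\mid d(x,y)\le r\}\subset E$. This set contains the vectors of all chains. Since $c$ is $\Gamma_1$-invariant and depends only on cells,
$$|\cC|\le C\,[\Gamma_0:\Gamma_1]\,e^{(n-1)r}.$$
Let $k$ be the least integer such that $2^{k-\ell}\ge\max\{|\cC|,\,e^{(n-1)r}\}$. Then $k$ satisfies the bounds in the statement, and $k=O(\ell^2)$.

\medskip

\noindent\textbf{Claim 3:} There is a linear map $\lambda\colon E\to\F_2^k$ each of whose fibers contains at most $e^{O(\ell)}$ elements of $\cC$.

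\medskip

Choose $\lambda$ uniformly at random, and put $t=\lceil k/\ell\rceil=O(\ell)$. Any given $t+1$ affinely independent vectors have a common image with probability $2^{-kt}$. So the probability that some $t+1$ affinely independent elements of $\cC$ have a common image is at most
$$|\cC|^{t+1}2^{-kt}\le2^{k-\ell(t+1)}<1.$$
Fix $\lambda$ for which this does not happen. Then the elements of $\cC$ in any fiber span an affine subspace of dimension less than $t$, so there are fewer than $2^t$ of them.

\medskip

To finish, define $\theta(\gamma)=\lambda(c(x,\gamma x))$. Given $\Pi$ and $x_0$, consider the chains provided by Claim~2. Their endpoints lie in $\Pi\cap B(x_0,r)$. Suppose that two endpoints $y,y'$ lie in cells equivalent under $\ker\theta$, so that $y'$ is in the cell of $\gamma y$ for some $\gamma\in\ker\theta$. Then
$$\lambda(c(x_0,y'))=\lambda(c(x_0,y))+\theta(\gamma)=\lambda(c(x_0,y)).$$
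By Claim~3, the chains ending in a given equivalence class of cells have at most $e^{O(\ell)}$ different vectors. By Claim~1, there are then at most $e^{O(\ell\log\ell)}$ such chains. Dividing the bound of Claim~2 by this number proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We use the following result of Shalen and Wagreich \cite[Proposition~1.8]{SW}. If $N$ is a closed orientable hyperbolic $3$-manifold with $\sysg(N)>j$ and $\dim\mathrm{H}_1(N,\F_2)\ge j+2$, then $\pi_1(N)$ is $j$-free.

The required homology comes from the next lemma. Estimates of this kind are due to Lackenby \cite{Lac}; we include a short proof.

\begin{lemma}\label{lem:hom}
Let $G$ be the fundamental group of a closed orientable $3$-manifold, and let $G'$ be a normal subgroup with $G/G'\cong\F_2^k$. If $\dim\mathrm{H}_1(G,\F_2)\ge2(k+1)$, then $\dim\mathrm{H}_1(G',\F_2)\ge2^k$.
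\end{lemma}

\begin{proof}
Put $b=\dim\mathrm{H}_1(G,\F_2)$. The group algebra
$$R=\F_2[G/G']\cong\F_2[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$$
is a local ring, and its maximal ideal $I$ satisfies $\dim I^j/I^{j+1}=\binom kj$. A Heegaard splitting gives a presentation of $G$ with $h$ generators and $h$ relators, for some $h$. The group $\mathrm{H}_1(G',\F_2)$ is the middle homology of the corresponding complex
$$R^h\xrightarrow{\ \partial_2\ }R^h\xrightarrow{\ \partial_1\ }R.$$

Modulo $I$ the matrix $\partial_2$ has rank $h-b$. By row and column operations it can be brought to block diagonal form, with an identity block of size $h-b$ and a $b\times b$ block $B$ whose entries lie in $I$. Since $B$ maps $I^jR^b$ into $I^{j+1}R^b$, its image has dimension at most
$$b\dim(R/I^j)+b\dim I^{j+1}=b\Big(2^k-\binom kj\Big).$$
So the image of $\partial_2$ has dimension at most $h2^k-b\binom kj$, while $\dim\ker\partial_1\ge(h-1)2^k$. Taking $j=\lfloor k/2\rfloor$, we get
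$$\dim\mathrm{H}_1(G',\F_2)\ge b\binom kj-2^k\ge\frac{b\,2^k}{k+1}-2^k\ge2^k.\qedhere$$
\end{proof}

Let $M=\Hy^3/\Gamma$ be a closed hyperbolic $3$-orbifold. By \cite[Theorem~9.2]{Agol}, closed hyperbolic $3$-manifolds are virtually fibered and have large fundamental groups. Hence $\Gamma$ has a finite index subgroup $\Gamma^*$ which is torsion-free, preserves orientation, satisfies (C), maps onto a free group of rank two, and is the group of a surface bundle over the circle. All these properties pass to finite index subgroups.

Let $\Gamma_0$ be any finite index subgroup of $\Gamma^*$. Let $\varphi\colon\Gamma_0\to\Z$ be an epimorphism whose kernel is a closed surface group. Choose a function $\Phi\colon\Hy^3\to\R$ which is $A$-Lipschitz for some $A\ge1$ and satisfies $\Phi(\gamma x)=\Phi(x)+\varphi(\gamma)$ for $\gamma\in\Gamma_0$. Let $\ell$ be large and $r=\ell^2$. We define subgroups $\Gamma_0>\Gamma_1>\Gamma_2>\Gamma_3$ and write $N_j=\Hy^3/\Gamma_j$.

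\medskip

\noindent\textbf{The abelian cover.} Let $\Lambda\le\Gamma_0$ be the preimage of a subgroup of index $\ell^3$ in the free quotient of rank two. Let $\Gamma_1=\Lambda\cap\Gamma(\ell)$, and let $k$ and $\theta$ be given by Proposition~\ref{prop}. The group $\Gamma_1$ maps onto a free group of rank greater than $\ell^3$. As $k=O(\ell^2)$, we have
$$\dim\mathrm{H}_1(N_1,\F_2)\ge\ell^3\ge2(k+1).$$
In particular, the $k$ coordinates of $\theta$ lie in some subspace of $\mathrm{H}^1(\Gamma_1,\F_2)$ of dimension exactly $k$. Let $\Gamma_2$ be the common kernel of the classes in this subspace. Then $\Gamma_2\le\ker\theta$ and $\Gamma_1/\Gamma_2\cong\F_2^k$. By Lemma~\ref{lem:hom},
\begin{equation}\label{eq:N2}
[\Gamma_0:\Gamma_2]=e^{2r+O(\ell)},\qquad\dim\mathrm{H}_1(N_2,\F_2)\ge2^k\ge e^{2r}.
\end{equation}

The manifold $N_2$ is the mapping torus of a homeomorphism $f$ of a closed connected surface $F$, with $\pi_1(F)=\Gamma_2\cap\ker\varphi$. Let $g_F$ be the genus of $F$. This surface covers the fiber of $N_0$ with degree at most $[\Gamma_0:\Gamma_2]$, and $2g_F+1\ge\dim\mathrm{H}_1(N_2,\F_2)$. Therefore
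\begin{equation}\label{eq:fiber}
g_F=e^{2r+O(\ell)}.
\end{equation}

\medskip

\noindent\textbf{The cyclic cover.} Put $P=\lceil e^r\rceil$, and let $N_3\to N_2$ be the mapping torus of $f^P$. Then $\varphi(\Gamma_3)\subset P\Z$, and
\begin{equation}\label{eq:vol}
\vol(N_3)=e^{3r+O(\ell)}.
\end{equation}
The $\F_2$-dimension of the first homology of a mapping torus is one more than the dimension of the fixed space of its monodromy on $\mathrm{H}_1(F,\F_2)$. Vectors fixed by $f$ are fixed by $f^P$, so \eqref{eq:N2} gives
\begin{equation}\label{eq:hom}
\dim\mathrm{H}_1(N_3,\F_2)\ge e^{2r}.
\end{equation}

\medskip

\noindent\textbf{Surface subgroups.} We claim that
\begin{equation}\label{eq:sysg}
\sysg(N_3)\ge e^{2r-O(\ell\log\ell)}.
\end{equation}
Let $H<\Gamma_3$ be a closed orientable surface group of genus $g\ge1$. If $\varphi(H)=0$, then $H\le\pi_1(F)$. Subgroups of infinite index in $\pi_1(F)$ are free, so $H$ has finite index and $g\ge g_F$. In this case \eqref{eq:fiber} gives the required bound.

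Suppose now that $\varphi(H)\ne0$, and let $\Pi$ be the plane given by Lemma~\ref{lem:area}. It is connected and $H$-invariant, so $\Phi(\Pi)=\R$. For each integer $j$ with $0\le j\le P/(20Ar)$, choose $z_j\in\Pi$ with $\Phi(z_j)=10Arj$. By Proposition~\ref{prop}, the set $\Pi\cap B(z_j,r)$ meets a family $\mathcal{D}_j$ of at least $e^{r-O(\ell\log\ell)}$ cells which are pairwise inequivalent under $\ker\theta$, and hence under $\Gamma_3$.

The cells of $\mathcal{D}_j$ lie in $B(z_j,2r)$. So if $\gamma\in\Gamma_3$ takes a cell of $\mathcal{D}_j$ to a cell of $\mathcal{D}_{j'}$, then
$$|\varphi(\gamma)-10Ar(j'-j)|\le4Ar.$$
This gives $|\varphi(\gamma)|\le P/2+4Ar<P$. Since $P$ divides $\varphi(\gamma)$, we get $\varphi(\gamma)=0$, and the displayed inequality then forces $j=j'$. Thus $\Pi$ meets at least
$$\frac{P}{20Ar}\,e^{r-O(\ell\log\ell)}=e^{2r-O(\ell\log\ell)}$$
cells which are pairwise inequivalent under $\Gamma_3$. Now \eqref{eq:sysg} follows from Lemma~\ref{lem:area}.

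\medskip

\noindent\textbf{Conclusion.} By \eqref{eq:hom}, \eqref{eq:sysg} and the theorem of Shalen and Wagreich,
$$\Nfr(\Gamma_3)\ge e^{2r-O(\ell\log\ell)}.$$
On the other hand, $\sysg(N_3)\le g_F$, and the Heegaard genus of $N_3$ is at most $2g_F+1$. The Heegaard genus bounds the rank from above, and the rank bounds both $\Nfr(\Gamma_3)$ and $\dim\mathrm{H}_1(N_3,\F_2)$. By \eqref{eq:fiber}, all five invariants in the theorem are therefore of the form $e^{2r+O(\ell\log\ell)}$. As $r=\ell^2$, comparison with \eqref{eq:vol} shows that each of them equals $\vol(N_3)^{2/3+o(1)}$ when $\ell\to\infty$ with $\Gamma_0$ fixed.

It remains to arrange such covers in a tower. By residual finiteness there are finite index normal subgroups $\Lambda_i$ of $\Gamma$ with trivial intersection. Put $M_0=M$. Given $M_{i-1}$, apply the construction to
$$\Gamma_0=\pi_1(M_{i-1})\cap\Lambda_i\cap\Gamma^*.$$
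Choose $\ell$ so large that all five invariants of $N_3$ lie between $\vol(N_3)^{2/3-1/i}$ and $\vol(N_3)^{2/3+1/i}$, and set $M_i=N_3$. The groups $\pi_1(M_i)$ are nested and $\pi_1(M_i)\le\Lambda_i$, so the tower is co-final. \qed

\section{Generalization to higher dimensions}\label{sec5}

We now prove Theorem~\ref{thm2}. Let $\Gamma=\pi_1(M)$, let $\Gamma^*$ be a finite index subgroup satisfying (C), and let $\Gamma_0$ be any finite index subgroup of $\Gamma^*$. Apply Proposition~\ref{prop} with $\Lambda=\Gamma_0$, and put $N=\Hy^n/\ker\theta$. Then
$$\vol(N)\le e^{(n-1)r+O(\ell)}.$$
Every plane meets at least $e^{r-O(\ell\log\ell)}$ cells which are pairwise inequivalent under $\pi_1(N)$. So Lemma~\ref{lem:area} gives
$$\sysg(N)\ge e^{r-O(\ell\log\ell)}.$$
Hence, for any $\epsilon>0$, we have $\sysg(N)\ge\vol(N)^{\frac1{n-1}-\epsilon}$ once $\ell$ is large enough. Taking $\epsilon=1/i$ at the $i$-th stage, we obtain a co-final tower exactly as at the end of Section~\ref{sec4}. \qed

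\end{document}
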